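\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsd}{\varepsilon_{\mathrm d}}
\newcommand{\mud}{\mu_{\mathrm d}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of decay for the quasilinear Maxwell system]
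{A short proof of exponential decay for the quasilinear Maxwell system
with conductivity on a collar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nutt and Schnaubelt recently proved that small solutions of the anisotropic
quasilinear Maxwell system exist globally and decay exponentially in piecewise
$H^3$, if the conductivity is strictly positive on a region containing a collar
of the boundary, vanishes elsewhere, and certain charge and non-trapping
conditions hold. We give a short proof under the same hypotheses. The gradient
part of the electric field solves an ordinary differential equation whose
generator is bounded and exponentially stable in piecewise $H^3$. Combined with a
div-curl estimate, this controls all derivatives of the solution by its third time
derivative. The latter is bounded by means of a compactly supported Morawetz
multiplier. Neither an analysis of tangential and normal derivatives nor an
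approximation of compatible data is needed.
\end{abstract}

\maketitle

\section{Introduction}

A conductor turns electromagnetic energy into heat. If it surrounds a lossless
medium which does not trap waves, one expects the fields to decay exponentially.
For instantaneous nonlinear material laws this has to be shown at the level of
three derivatives, since the decay estimate must also keep the solution in
existence.

We consider the system
\begin{align}
 &\partial_t D=\curl H-\sigma E,\qquad \partial_t B=-\curl E
   &&\text{in }\omega\cup\upsilon,\label{eq:maxwell}\\
 &D=\eps(x,E)E,\qquad B=\mu(x,H)H
   &&\text{in }\omega\cup\upsilon,\label{eq:laws}\\
 &\jump{E\times\nu}=\jump{H\times\nu}=0\ \text{ on }\Gamma,\qquad E\times\nu=0
   &&\text{on }\partial\Omega,\label{eq:bc}\\
 &(E,H)(0)=(E_0,H_0)
   &&\text{in }\omega\cup\upsilon,\label{eq:ic}
\end{align}
for $t\ge0$. An interface $\Gamma$ divides the bounded domain
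$\Omega\subset\R^3$ into a conducting part $\omega$, which contains a collar of
$\partial\Omega$, and a part $\upsilon$ where $\sigma=0$. The coefficients are
matrices and may jump across $\Gamma$, and the topology is arbitrary. The conditions
$\div B=0$ in $\Omega$ and $B\cdot\nu=0$ on $\partial\Omega$ are imposed at $t=0$
and then persist. Nutt and Schnaubelt showed in Theorem~8.1 of \cite{NS} that
small solutions are global and decay exponentially, provided that $\upsilon$ carries
no charges and that non-trapping conditions are satisfied. We reprove this result as
Theorem~\ref{thm:main}, under the hypothesis (H) recalled in
Section~\ref{sec:setting}.

\smallskip

For linear material laws, damping by a conductivity was studied in \cite{Ph} for
constant coefficients, in \cite{NP} for heterogeneous media, and in \cite{El} for
anisotropic media with strictly positive $\sigma$. The linear anisotropic problem with
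damping on a collar is solved in \cite{NSlin}. Quasilinear systems were treated in
\cite{LPS} for strictly positive $\sigma$ and in \cite{PS} for boundary damping.
The papers \cite{LPS}, \cite{PS} and \cite{NS} share one scheme. An
observability-type estimate controls time derivatives, a regularity analysis controls
space derivatives by time derivatives, and the nonlinear terms are absorbed. We keep
this scheme and shorten its two main steps.

The larger change concerns the regularity analysis. In Section~7 of \cite{NS} the
solution is localized to four regions. Tangential derivatives are bounded by energy
estimates with interface terms, and normal derivatives are recovered one by one, using
a scalar integral equation for the normal component. We observe that only one part of
the solution escapes the usual div-curl estimate, namely the gradient part $w=PD$ of
the undifferentiated electric field. Amp\`ere's law gives
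\[
 \partial_t w+Kw=-P\sigma(E-w),\qquad K=P\sigma .
\]
The operator $K$ is \emph{bounded} on the relevant space of piecewise
$H^3$-fields. Hence the decay of $\e^{-tK}$ in this norm follows from the location
of the spectrum, and the spectrum is located by the regularity of the scalar operators
$\div((\lambda\eps(\cdot,0)+\sigma)\nabla)$, for each fixed $\lambda$ separately. This
pencil is known from the essential spectrum of the Maxwell operator, see \cite{La}
and \cite{ABMW}, and the equation for the potential of $w$ is pseudoparabolic in the
sense of \cite{ST}. We have not seen it used for the present purpose.

In the observability step we use, like \cite{NS}, a Morawetz multiplier, a second
multiplier for the magnetic field in $\omega$, and the removal of charges by gradient
fields, which goes back to \cite{Ph}. The sign of the interface term is also taken from
\cite{NS}; see \cite{Ka} and \cite{CMS} for related monotonicity conditions. There are
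three simplifications. First, our Morawetz multiplier vanishes near
$\partial\Omega$. So no terms on $\partial\Omega$ occur, and both fields are corrected
by a plain Dirichlet problem. Second, only the third time derivative is observed. The
lower ones follow from a Poincar\'e inequality, a counterpart of Lemma~4.5 in
\cite{NS}. Third, the computations are justified by a difference quotient in time,
which preserves the boundary and interface conditions. It replaces the approximation
result in Theorem~A.8 of \cite{NS}.

No result of \cite{NS} is used below. Besides basic facts on Sobolev spaces we only
need the local wellposedness theorem of \cite{SS} and three classical statements on
vector potentials and elliptic regularity, which are recorded in the appendix.
Sections~\ref{sec:not}--\ref{sec:aux} contain the setting and auxiliary estimates.
The operator $K$ is studied in Section~\ref{sec:helm}. The two main steps are carried
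out in Sections~\ref{sec:obs} and~\ref{sec:reg} and combined in
Section~\ref{sec:decay}.

\section{Notation}\label{sec:not}

Let $\Omega\subset\R^3$ be a bounded domain with $C^5$-boundary, and let $\upsilon$ be
an open set with $\overline\upsilon\subset\Omega$ and $C^5$-boundary $\Gamma$. We put
$\omega=\Omega\setminus\overline\upsilon$. The sets $\omega$, $\upsilon$, $\Gamma$ and
$\partial\Omega$ need not be connected. If $\Omega$ is not simply connected, we fix cuts
$\Sigma_1,\dots,\Sigma_L$ making it so, as in \cite{ABDG}. The symbol $\nu$ stands for
the outer unit normal of $\Omega$ on $\partial\Omega$ and for that of $\upsilon$ on
$\Gamma$. The one-sided traces on $\Gamma$ are $f_\upsilon$ and $f_\omega$, and
$\jump f=f_\upsilon-f_\omega$. Time derivatives are written as $f'$ or $f^{(k)}$.
Integrals without a specified domain are taken over $\Omega$.

\subsection*{Function spaces}
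A function belongs to $H^j_\Gamma$ if it is in $H^j$ on $\omega$ and on $\upsilon$, and
to $C^j_\Gamma$ if it is $C^j$ on both sets up to the boundary. We write $\|\cdot\|_j$
for the norm of $H^j_\Gamma$, and $\|\cdot\|$ and $\|\cdot\|_\omega$ for those of
$L^2(\Omega)$ and $L^2(\omega)$. On a time interval $I$ we use
\[
 \cG^j=\bigcap_{k=0}^jC^k(I,H_\Gamma^{j-k}),\qquad
 |f(t)|_j=\max_{0\le k\le j}\|f^{(k)}(t)\|_{j-k}.
\]
Sobolev's and H\"older's inequalities give the product estimate
\begin{equation}\label{eq:product}
 |fg|_j\le C\,|f|_{\max\{j,2\}}\,|g|_j,\qquad 0\le j\le3 .
\end{equation}

Unless a subset is specified, $\div$ and $\curl$ act in the sense of distributions on all
of $\Omega$. Thus a field $f\in H^1_\Gamma$ lies in $H(\curl)$ if and only if
$\jump{f\times\nu}=0$, and $\div f=0$ includes $\jump{f\cdot\nu}=0$. The subspace
$H_{t0}(\curl)$ is given by $f\times\nu=0$ on $\partial\Omega$. We often use that
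$\int\curl f\cdot g=\int f\cdot\curl g$ for $f\in H_{t0}(\curl)$ and $g\in H(\curl)$.
For $\Xi\in\{\Omega,\upsilon\}$ we define the closed subspaces
\begin{align*}
 \cS(\Xi)&=\{f\in L^2(\Xi)^3: \div f=0\text{ in }\Xi,\\
   &\hspace{6em}\text{$f$ has zero flux through each component of }\partial\Xi\},\\
 \cS_0&=\{f\in L^2(\Omega)^3:\div f=0,\ f\cdot\nu=0\text{ on }\partial\Omega,\\
   &\hspace{6em}\text{$f$ has zero flux through each }\Sigma_l\}
\end{align*}
of $L^2$. In \cite{NS} they are called $H^{\partial\Xi}(\div0)$ and $H^\Sigma_{n0}(\div0)$.

For a continuous function $\phi\ge0$ on $[s,t]$ we abbreviate
\[
 N_{s,t}(\phi)=\Big(\phi(t)^2+\int_s^t\phi(\tau)^2\dd\tau\Big)^{1/2}.
\]
This expression is monotone and subadditive in $\phi$. The constants $c,C>0$ and those
hidden in $\lesssim$ and $O(\cdot)$ depend only on the geometry and on the functions
$\eps,\mu,\sigma$. They do not depend on the solution, on time, or on the number
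$\delta$ introduced below.

\section{Problem setting}\label{sec:setting}

\subsection*{Assumptions on the coefficients}
The maps $\eps$, $\mu$, $\partial_{\xi_l}\eps$ and $\partial_{\xi_l}\mu$ take values in
the symmetric real $3\times3$-matrices and are $C^3$ on $\overline\omega\times\R^3$ and on
$\overline\upsilon\times\R^3$. The conductivity $\sigma\in C^3_\Gamma$ is symmetric, too.
With $\eps_0=\eps(\cdot,0)$ and $\mu_0=\mu(\cdot,0)$ we require
\begin{equation}\label{eq:pos}
 \eps_0,\mu_0\ge2\eta>0,\qquad \sigma\ge\sigma_0>0\ \text{ on }\omega,\qquad
 \sigma=0\ \text{ on }\upsilon .
\end{equation}
The Jacobians $\epsd=\partial_\xi(\eps(x,\xi)\xi)$ and $\mud=\partial_\xi(\mu(x,\xi)\xi)$
are assumed to be symmetric. This property is tacit in \cite{NS}. It underlies the
definiteness conditions and energy identities there, and it is a hypothesis of the theorem
in \cite{SS} which provides the solutions. Note that $\epsd(\cdot,0)=\eps_0$ and
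$\mud(\cdot,0)=\mu_0$.

\subsection*{Assumptions on the initial values}
Let $u=(E,H)$. The initial value $u_0=(E_0,H_0)\in H^3_\Gamma$ satisfies the charge
conditions
\begin{equation}\label{eq:charge}
 \big(\eps(\cdot,E_0)E_0\big)|_\upsilon\in\cS(\upsilon),\qquad \mu(\cdot,H_0)H_0\in\cS_0 .
\end{equation}
If $\|u_0\|_3$ is small, one can solve \eqref{eq:maxwell} and its time derivatives
successively for $u^{(k)}(0)$, and the product estimate yields
\begin{equation}\label{eq:initial}
 \|u^{(k)}(0)\|_{3-k}\lesssim\|u_0\|_3,\qquad 0\le k\le3 .
\end{equation}
We call $u_0$ \emph{compatible} if $u(0)$, $u'(0)$ and $u''(0)$ fulfill \eqref{eq:bc}.

\subsection*{Existence of solutions}
We use Theorem~7.3 of \cite{SS} in the following form. There is a number $\delta_1>0$ such
that for each compatible $u_0$ with $\|u_0\|_3<\delta_1$ the problem
\eqref{eq:maxwell}--\eqref{eq:ic} has a unique maximal solution $u\in\cG^3$ on an interval
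$[0,\Tmax)$. If $\|u(t)\|_3\le\delta_1$ for all $t<\Tmax$, then $\Tmax=\infty$. We set
\[
 Z(t)=|u(t)|_3,\qquad z(t)=Z(t)^2,
\]
so that $z$ is the quantity estimated in \cite{NS}. For $\delta>Z(0)$ let
\[
 T_*=\sup\{T\in[0,\Tmax): Z\le\delta\text{ on }[0,T]\}.
\]
Along the solution we write $a=\epsd(\cdot,E)$ and $b=\mud(\cdot,H)$. Then $D'=aE'$ and
$B'=bH'$.

\subsection*{Non-trapping conditions}
Let $m(x)=x-x_0$ for a point $x_0\in\R^3$. We assume that there are a constant
$\tilde\eta>0$ and an open set $\Omega_0\supset\overline\upsilon$ with
\begin{equation}\label{eq:nt}
 \eps_0+(m\cdot\nabla)\eps_0\ge2\tilde\eta\,\eps_0,\qquad
 \mu_0+(m\cdot\nabla)\mu_0\ge2\tilde\eta\,\mu_0\qquad\text{on }\Omega_0\setminus\Gamma .
\end{equation}
Shrinking $\Omega_0$, we can suppose that $\overline{\Omega_0}\subset\Omega$. At the
interface we assume
\begin{equation}\label{eq:nti}
 (m\cdot\nu)\jump a\le0,\qquad (m\cdot\nu)\jump b\le0\qquad\text{on }[0,T_*)\times\Gamma .
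\end{equation}
As in \cite{NS}, this condition involves the solution. It is automatic for small $\delta$ if
$(m\cdot\nu)\jump{\eps_0}$ and $(m\cdot\nu)\jump{\mu_0}$ are negative definite on $\Gamma$.

\begin{itemize}
\item[(H)] The domain and the coefficients are as described above and satisfy
\eqref{eq:pos} and \eqref{eq:nt}. The initial value $u_0\in H^3_\Gamma$ is compatible and
satisfies \eqref{eq:charge}, $\|u_0\|_3<\delta_1$ and $Z(0)<\delta$. Its solution
fulfills \eqref{eq:nti}.
\end{itemize}

In Sections~\ref{sec:aux}--\ref{sec:reg} we assume (H), work on $[0,T_*)$, and suppose that
$\delta\le\delta_0$. Here $\delta_0\le\min\{1,\delta_1\}$ is a constant depending only on
the geometry and the coefficients, which will be decreased finitely many times.

\section{Auxiliary results}\label{sec:aux}

\subsection*{Error terms and constraints}
The nonlinear parts of the material laws are
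\[
 n=(n_E,n_H)=(D-\eps_0E,\ B-\mu_0H).
\]

\begin{lemma}\label{lem:errors}
We have $n\in\cG^3$ and $a',b'\in\cG^2$. The matrices $a$ and $b$ are $C^1$ in $(t,x)$ up
to the boundary on both sides of $\Gamma$, and
\[
 |n|_3\lesssim Z^2,\qquad |(a',b')|_2+\|(a-\eps_0,b-\mu_0)\|_{C^1_\Gamma}\lesssim Z .
\]
Moreover, $D^{(k)}|_\upsilon\in\cS(\upsilon)$ and $B^{(k)}\in\cS_0$ for $0\le k\le3$.
\end{lemma}

\begin{proof}
By Sobolev's embedding, $u$ is piecewise $C^1$ in $(t,x)$, and $u$, $u'$, $\nabla u$ are
bounded by $CZ$. This gives the $C^1$-statements. If $\phi(x,\xi)$ is piecewise $C^j$ with
$j\le3$, the chain rule then shows that $\phi(\cdot,E)\in\cG^j$ and
$|\phi(\cdot,E)|_j\le C_\phi$. Now apply \eqref{eq:product} to
\[
 n_E=\sum_{l=1}^3\Big(\int_0^1(\partial_{\xi_l}\eps)(\cdot,\tau E)\dd\tau\Big)E_l\,E,\qquad
 a'=\sum_{l=1}^3(\partial_{\xi_l}\epsd)(\cdot,E)\,E_l',
\]
where $\partial_{\xi_l}\eps$ is $C^3$ and $\partial_{\xi_l}\epsd$ is $C^2$. The magnetic
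terms are treated in the same way.

By Theorem~\ref{thm:potential}, the fields $D'|_\upsilon=\curl H|_\upsilon$ and $B'=-\curl E$
lie in $\cS(\upsilon)$ and $\cS_0$, respectively. These spaces are closed, so that the last
claim follows from \eqref{eq:charge}.
\end{proof}

For small $\delta_0$ we infer from \eqref{eq:pos} and \eqref{eq:nt} that each
$\alpha\in\{a(t),b(t)\}$ satisfies
\begin{equation}\label{eq:alpha}
 \alpha\ge\eta,\qquad \|\alpha\|_{C^1_\Gamma}\le C,\qquad
 \alpha+(m\cdot\nabla)\alpha\ge\eta\tilde\eta\ \text{ on }\Omega_0\setminus\Gamma .
\end{equation}

\subsection*{Poincar\'e inequalities}

\begin{lemma}\label{lem:poincare}
Let $f\in H(\curl)$ and $g\in L^2(\Omega)^3$.
\begin{enumerate}
\item[a)] If $(\eps_0f+g)|_\upsilon\in\cS(\upsilon)$, then
 $\|f\|\lesssim\|\curl f\|+\|f\|_\omega+\|g\|$.
\item[b)] If $\mu_0f+g\in\cS_0$, then $\|f\|\lesssim\|\curl f\|+\|g\|$.
\end{enumerate}
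\end{lemma}

\begin{proof}
In case a), Theorem~\ref{thm:potential} and an extension operator provide
$\psi\in H^1_0(\Omega)^3$ with $\curl\psi=\eps_0f+g$ on $\upsilon$ and
$\|\psi\|_{H^1}\lesssim\|f\|+\|g\|$. We obtain
\[
 \int_\upsilon\eps_0f\cdot f=\int\psi\cdot\curl f-\int_\omega\curl\psi\cdot f
   -\int_\upsilon g\cdot f ,
\]
and hence $\|f\|^2\lesssim(\|f\|+\|g\|)(\|\curl f\|+\|f\|_\omega+\|g\|)$. In case b) we have
$\mu_0f+g=\curl\psi$ for some $\psi\in H_{t0}(\curl)$ with $\|\psi\|\lesssim\|f\|+\|g\|$, and
$\int\mu_0f\cdot f=\int\psi\cdot\curl f-\int g\cdot f$. Young's inequality yields both
assertions.
\end{proof}

\begin{lemma}\label{lem:low}
For $0\le k\le2$ we have $\|u^{(k)}\|\lesssim\|u'''\|+Z^2$.
\end{lemma}

\begin{proof}
Put $A=\|(D^{(k+1)},B^{(k+1)})\|$. By Lemma~\ref{lem:errors}, $A\lesssim\|u^{(k+1)}\|+Z^2$.
We differentiate \eqref{eq:maxwell} $k$ times and multiply by $u^{(k)}$. The curl terms
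cancel, so that
\[
 \sigma_0\|E^{(k)}\|_\omega^2\le-\int\big(D^{(k+1)}\cdot E^{(k)}+B^{(k+1)}\cdot H^{(k)}\big)
 \le A\,\|u^{(k)}\| .
\]
The same equations bound $\curl E^{(k)}$ and $\curl H^{(k)}$ in $L^2$ by
$C(A+\|E^{(k)}\|_\omega)$. Lemma~\ref{lem:poincare} with $g=n_E^{(k)}$ and $g=n_H^{(k)}$ thus
gives $\|u^{(k)}\|\lesssim A+(A\|u^{(k)}\|)^{1/2}+Z^2$. It follows that
$\|u^{(k)}\|\lesssim\|u^{(k+1)}\|+Z^2$, and we iterate this inequality.
\end{proof}

\section{Helmholtz decomposition and relaxation of charges}\label{sec:helm}

In this section the function spaces are complex. The space
\[
 G=\{\nabla p: p\in H^1(\Omega)\text{ is constant on each component of }\partial\Omega\}
\]
is closed in $L^2(\Omega)^3$. Each such $p$ is the sum of a function in $H^1_0(\Omega)$ and a
smooth function which is locally constant near $\partial\Omega$. Therefore $G$ consists of
curl-free elements of $H_{t0}(\curl)$, and its orthogonal complement is $\cS(\Omega)$. For
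$f\in L^2(\Omega)^3$ we define $Pf\in G$ by
\[
 \int\eps_0Pf\cdot\overline g=\int f\cdot\overline g\quad\text{for all }g\in G,
 \qquad\text{i.e.,}\qquad f-\eps_0Pf\in\cS(\Omega).
\]
The operator $P$ is bounded on $L^2$ and, by Theorem~\ref{thm:scalar}\,a), on $H^3_\Gamma$. It
vanishes on $\curl H(\curl)$. We introduce the Hilbert spaces
\[
 Y_0=\{g\in G:(\eps_0g)|_\upsilon\in\cS(\upsilon)\},\qquad Y=Y_0\cap H^3_\Gamma ,
\]
with the scalar product $(f,g)_{\eps}=\int\eps_0f\cdot\overline g$ on $Y_0$ and the norm
$\|\cdot\|_3$ on $Y$. By Theorem~\ref{thm:potential}, fields in $\cS(\Omega)$ restrict to
fields in $\cS(\upsilon)$. Hence $Pf\in Y_0$ whenever $f|_\upsilon\in\cS(\upsilon)$. In
particular $P\sigma$ is bounded from $L^2$ to $Y_0$ and from $H^3_\Gamma$ to $Y$. Let $K$ be
its restriction to $Y_0$.

\begin{proposition}\label{prop:K}
There is $\gamma>0$ such that $\|\e^{-tK}g\|_3\lesssim\e^{-\gamma t}\|g\|_3$ for all $g\in Y$
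and $t\ge0$.
\end{proposition}

\begin{proof}
It is enough to show that $\lambda+K$ is bijective on $Y$ for every $\lambda\in\C$ with
$\Re\lambda\ge0$. Indeed, the spectrum of the bounded operator $-K$ on $Y$ is then a compact
subset of the open left half-plane, and the claim follows from Cauchy's formula for
$\e^{-tK}$.

1) Lemma~\ref{lem:poincare}\,a), applied to real and imaginary parts, gives
$\|g\|\lesssim\|g\|_\omega$ for $g\in Y_0$. Consequently,
\[
 (Kg,g)_\eps=\int_\omega\sigma g\cdot\overline g\ge c\|g\|^2 ,
\]
and $\lambda+K$ is bijective on $Y_0$ by the Lax--Milgram lemma.

2) Let $f\in Y$, and let $g=\nabla p\in Y_0$ solve $(\lambda+K)g=f$. We have to check that
$p\in H^4_\Gamma$. Since $\sigma g-\eps_0Kg$ is divergence-free,
\begin{equation}\label{eq:pencil}
 \div\big((\lambda\eps_0+\sigma)\nabla p-\eps_0f\big)=0\qquad\text{in }\Omega .
\end{equation}
If $\lambda\neq0$, we multiply this equation by $1+\overline\lambda$. The new coefficient
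matrix has the Hermitian part
$(\Re\lambda+|\lambda|^2)\eps_0+(1+\Re\lambda)\sigma\ge2\eta|\lambda|^2$, and so
Theorem~\ref{thm:scalar}\,a) yields $p\in H^4_\Gamma$.

If $\lambda=0$, equation \eqref{eq:pencil} implies
\[
 \div(\sigma\nabla p)=\div(\eps_0f)\in H^2(\omega),\qquad
 (\sigma\nabla p)_\omega\cdot\nu=-\jump{\eps_0f\cdot\nu}\in H^{5/2}(\Gamma).
\]
As $p$ is locally constant on $\partial\Omega$, Theorem~\ref{thm:scalar}\,b) shows that
$p\in H^4(\omega)$. Thus $p|_\Gamma\in H^{7/2}(\Gamma)$. On $\upsilon$ we have
$\div(\eps_0\nabla p)=0$ because $g\in Y_0$, and the same theorem gives $p\in H^4(\upsilon)$.
\end{proof}

We now split off the gradient part $w=PD$ of the electric field. By Lemma~\ref{lem:errors} it
belongs to $C([0,T_*),Y)$, and it satisfies $\|w\|_3\lesssim Z$ and $\|w\|\lesssim\|E\|+Z^2$.

\begin{lemma}\label{lem:w}
For $0\le s\le t<T_*$ we have
\[N_{s,t}(\|w\|_3)\lesssim Z(s)+N_{s,t}(\|E-w\|_3).\]
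\end{lemma}

\begin{proof}
Applying $P$ to the first equation in \eqref{eq:maxwell}, we find
\[
 w'=-P\sigma E=-Kw-P\sigma(E-w).
\]
The last term is continuous in time with values in $Y$. Duhamel's formula and
Proposition~\ref{prop:K} lead to
\[
 \|w(\tau)\|_3\lesssim\e^{-\gamma(\tau-s)}Z(s)
   +\int_s^\tau\e^{-\gamma(\tau-r)}\|(E-w)(r)\|_3\dd r,\qquad s\le\tau\le t .
\]
We use the Cauchy--Schwarz inequality at $\tau=t$ and Young's convolution inequality for the
norm in $L^2(s,t)$.
\end{proof}

\section{Observability-type estimate for \texorpdfstring{$\partial_t^3(E,H)$}{the third time derivative}}
\label{sec:obs}

We fix a vector field $X\in C_c^\infty(\Omega)^3$ with $X=m$ on $\Omega_0$, and a function
$0\le\vartheta\in C^\infty(\overline\Omega)$ with $\vartheta=0$ on $\upsilon$ and $\vartheta=1$
on $\Omega\setminus\Omega_0$. The non-trapping conditions enter only through the next lemma.

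\begin{lemma}\label{lem:rellich}
Let $\alpha\in\{a(t),b(t)\}$, and let $V\in H^1_\Gamma\cap H(\curl)$ satisfy
$\div(\alpha V)=0$. Then
\[
 \int X\cdot(\curl V\times\alpha V)\ge c\|V\|^2-C\int\vartheta|V|^2 .
\]
\end{lemma}

\begin{proof}
Put $d=\alpha V$. We have $\curl V\times d=(d\cdot\nabla)V-\sum_id_i\nabla V_i$. Since $\alpha$
is symmetric and $\div d=0$, the product rule on $\omega\cup\upsilon$ gives
$X\cdot(\curl V\times d)=\div S+Q$ with
\begin{align*}
 S&=(X\cdot V)\,d-\tfrac12(d\cdot V)\,X,\\
 Q&=\tfrac12\big((\div X)\alpha+(X\cdot\nabla)\alpha\big)V\cdot V-V\cdot(d\cdot\nabla)X .
\end{align*}
On $\Omega_0$ we have $Q=\frac12(\alpha+(m\cdot\nabla)\alpha)V\cdot V$. So \eqref{eq:alpha}
implies $Q\ge c|V|^2-C\vartheta|V|^2$ on $\omega\cup\upsilon$. The field $S$ is piecewise in
$W^{1,1}$ and vanishes near $\partial\Omega$. By the divergence theorem it remains to show that
$\jump{S\cdot\nu}\ge0$ on $\Gamma$.

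On $\Gamma$ the trace $d\cdot\nu$ does not jump, and $\jump V=\beta\nu$ for a scalar function
$\beta$. Therefore
\[
 \jump{S\cdot\nu}=-\tfrac12(m\cdot\nu)J,\qquad J=\jump{\alpha V\cdot V}-2\beta\,d\cdot\nu .
\]
Expanding $\alpha_\upsilon V_\omega\cdot V_\omega$ with $V_\omega=V_\upsilon-\beta\nu$, and
$\alpha_\omega V_\upsilon\cdot V_\upsilon$ with $V_\upsilon=V_\omega+\beta\nu$, we obtain the
two formulas
\[
 J=\jump\alpha V_\omega\cdot V_\omega-\beta^2\,\alpha_\upsilon\nu\cdot\nu
  =\jump\alpha V_\upsilon\cdot V_\upsilon+\beta^2\,\alpha_\omega\nu\cdot\nu .
\]
Where $m\cdot\nu>0$, condition \eqref{eq:nti} says that $\jump\alpha\le0$, and the first formula
gives $J\le0$. Where $m\cdot\nu<0$, we have $\jump\alpha\ge0$, and the second one gives $J\ge0$.
\end{proof}

We next treat the linear system with the coefficients $a$ and $b$. No charge condition is
needed here, since we estimate the time derivative of its solution.

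\begin{proposition}\label{prop:linear}
Let $0\le s<t<T_*$. On $[s,t]$ let $U=(v,y)\in\cG^2$ and $F=(f,g)\in\cG^1$ satisfy
$v\in H_{t0}(\curl)$, $y\in H(\curl)$ and
\begin{equation}\label{eq:linear}
 av'=\curl y-\sigma v-f,\qquad by'=-\curl v-g .
\end{equation}
Let $\zeta\colon[s,t]\to[0,1]$ be a continuous function with
\begin{equation}\label{eq:zeta}
 \|U\|+\|U'\|+\|(a',b')\|_{L^\infty}\le\zeta,\qquad \|F\|+\|F'\|\le\zeta^2 .
\end{equation}
Then
\[
 N_{s,t}(\|U'\|)^2\lesssim\zeta(s)^2+\zeta(t)^4+\int_s^t\zeta^3\dd\tau .
\]
\end{proposition}

\begin{proof}
We use the energy $\cE$ and the quantity $\rho$ given by
\[
 \cE=\frac12\int\big(av\cdot v+by\cdot y+av'\cdot v'+by'\cdot y'\big),\qquad
 \rho=\|v\|_\omega+\|v'\|_\omega+\zeta^2 .
\]

1) \emph{Energy.} The pair $U'$ has the same boundary and interface conditions as $U$, and it
solves \eqref{eq:linear} with $F$ replaced by $F'+(a'v',b'y')$. We multiply the two systems by
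$U$ and $U'$, respectively. The curl terms cancel, and \eqref{eq:zeta} yields
$\cE'=-\int(\sigma v\cdot v+\sigma v'\cdot v')+O(\zeta^3)$. It follows that
\begin{equation}\label{eq:energy}
 \cE(t)+\int_s^t\rho^2\dd\tau\lesssim\zeta(s)^2+\int_s^t\zeta^3\dd\tau .
\end{equation}

2) \emph{The magnetic field in the conductor.} Let $\cM_1=\int\vartheta v\cdot\curl y$. Since
$\vartheta v\in H_{t0}(\curl)$, an integration by parts and \eqref{eq:linear} give
\begin{align*}
 \cM_1'&=\int\vartheta v'\cdot\curl y+\int\curl(\vartheta v)\cdot y'\\
  &=\int\vartheta v'\cdot(av'+\sigma v+f)+\int(\nabla\vartheta\times v)\cdot y'
    -\int\vartheta(by'+g)\cdot y' .
\end{align*}
As $\vartheta$ vanishes on $\upsilon$, we deduce
\begin{equation}\label{eq:M1}
 -\cM_1'\ge\eta\int\vartheta|y'|^2-C\rho\,(\rho+\|U'\|).
\end{equation}

3) \emph{Removal of charges.} Set $\tilde f=\sigma v+f$. At each time we solve
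\[
 \div(a\nabla p-\tilde f)=0,\qquad \div(b\nabla q-g)=0\qquad\text{for }p,q\in H^1_0(\Omega).
\]
The operators $\div(a\nabla\cdot)$ and $\div(b\nabla\cdot)$ are isomorphisms from $H^1_0$ to
$H^{-1}$ and are $C^1$ in time. Thus $p,q\in C^1([s,t],H^1_0(\Omega))$. Testing the equations and
their time derivatives, we see that $\nabla p$, $\nabla q$, $\nabla p'$ and $\nabla q'$ are bounded
in $L^2$ by $C(\|(\tilde f,g)\|+\|(\tilde f',g')\|)\lesssim\rho$. Theorem~\ref{thm:scalar}\,a)
also shows that $p,q\in H^2_\Gamma$ at each time. So the fields
\[
 V=v'+\nabla p,\qquad W=y'+\nabla q
\]
lie in $H^1_\Gamma\cap H(\curl)$ and are $C^1$ in time with values in $L^2$. By
\eqref{eq:linear},
\[
 aV=\curl y+(a\nabla p-\tilde f),\qquad bW=-\curl v+(b\nabla q-g).
\]
Hence $\div(aV)=\div(bW)=0$ and
\[
 (aV)'=\curl W+F_1,\qquad (bW)'=-\curl V+F_2,
\]
where $F_1=(a\nabla p-\tilde f)'$ and $F_2=(b\nabla q-g)'$. We note that
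\begin{equation}\label{eq:rho}
 \|(V,W)-U'\|+\|F_1\|+\|F_2\|\lesssim\rho .
\end{equation}

4) \emph{The Morawetz multiplier.} The derivative of $\cM_2=\int X\cdot(aV\times bW)$ equals
\[
 \cM_2'=\int X\cdot\big(\curl V\times aV+\curl W\times bW\big)
   +\int X\cdot\big(F_1\times bW+aV\times F_2\big).
\]
We apply Lemma~\ref{lem:rellich} to $V$ and $W$, and then return to $U'$ by means of
\eqref{eq:rho}. Because of $\int\vartheta|v'|^2\lesssim\rho^2$, the result is
\[
 \cM_2'\ge c\|U'\|^2-C\int\vartheta|y'|^2-C\rho\,(\rho+\|U'\|).
\]
Let $\cM=\cM_2-\Lambda\cM_1$ with a constant $\Lambda$ so large that \eqref{eq:M1} compensates
the middle term. Young's inequality then gives $c\|U'\|^2\le\cM'+C\rho^2$ with new constants.
Moreover, \eqref{eq:linear} and \eqref{eq:rho} imply $|\cM|\lesssim\cE+\zeta^4$. We integrate
over $[s,t]$ and obtain
\[
 \int_s^t\|U'\|^2\dd\tau\lesssim\cE(t)+\zeta(t)^4+\zeta(s)^2+\int_s^t\rho^2\dd\tau .
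\]
Since $\|U'(t)\|^2\lesssim\cE(t)$, the assertion follows from \eqref{eq:energy}.
\end{proof}

We would like to take $U=u''$, which only belongs to $\cG^1$. A difference quotient removes this
obstacle.

\begin{theorem}\label{thm:obs}
For $0\le s<t<T_*$ we have
\[N_{s,t}(\|u'''\|)^2\lesssim z(s)+\delta\,N_{s,t}(Z)^2 .\]
\end{theorem}

\begin{proof}
Differentiation of \eqref{eq:maxwell} gives
\[
 aE''=\curl H'-\sigma E'-a'E',\qquad bH''=-\curl E'-b'H'.
\]
Let $0<h<T_*-t$ and $\Delta_h\phi=(\phi(\cdot+h)-\phi)/h$. On $[s,t]$ the field
$U_h=\Delta_hu'$ belongs to $\cG^2$ and fulfills \eqref{eq:bc}. It solves \eqref{eq:linear} with
$F_h=(f_h,g_h)$, where
\[
 f_h=(\Delta_ha)\,E''(\cdot+h)+\Delta_h(a'E'),\qquad
 g_h=(\Delta_hb)\,H''(\cdot+h)+\Delta_h(b'H').
\]
By Lemma~\ref{lem:errors} and \eqref{eq:product}, the functions $a'$, $b'$, $a'E'$ and $b'H'$
belong to $\cG^2$. As $h\to0$, we thus have $\Delta_h(a,b)\to(a',b')$ in $\cG^2$ and
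\[
 U_h\to u'',\qquad F_h\to F=\big(a'E''+(a'E')',\ b'H''+(b'H')'\big)\qquad\text{in }\cG^1
\]
on $[s,t]$, and $|F|_1\lesssim Z^2$. Therefore there is a constant $C_1$ with the following
property: for each $\theta\in(0,\frac12)$ and all sufficiently small $h$, the function
$\zeta=C_1Z+\theta$ satisfies \eqref{eq:zeta} for $U_h$ and $F_h$. We have $\zeta\le1$ if
$C_1\delta_0\le\frac12$. We apply Proposition~\ref{prop:linear} and let first $h$ and then
$\theta$ tend to $0$. This gives
\[
 N_{s,t}(\|u'''\|)^2\lesssim Z(s)^2+Z(t)^4+\int_s^tZ^3\dd\tau ,
\]
and it remains to use $Z\le\delta\le1$.
\end{proof}

\section{Regularity analysis}\label{sec:reg}

The next estimate relies only on Lemmas~\ref{lem:errors}, \ref{lem:low} and \ref{lem:w} and on the
div-curl inequality on $\Omega$.

\begin{theorem}\label{thm:reg}
For $0\le s<t<T_*$ we have
\[N_{s,t}(Z)\lesssim Z(s)+N_{s,t}(\|u'''\|).\]
\end{theorem}

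\begin{proof}
Set $R_0=\|(E-w,H)\|_3$ and $R_k=\|u^{(k)}\|_{3-k}$ for $k\in\{1,2,3\}$. We claim that
\begin{equation}\label{eq:step}
 R_k\lesssim R_{k+1}+|u|_2+Z^2,\qquad k\in\{0,1,2\}.
\end{equation}

1) To show \eqref{eq:step}, we apply Theorem~\ref{thm:divcurl} with $j=3-k$ to the following
fields $f$ and $g$. The last column displays $\alpha f+g$, which is divergence-free in $\Omega$.
\[
 \begin{array}{l|l|l|l|l}
  & \alpha & f & g & \alpha f+g\\ \hline
  k=0 & \eps_0 & E-w & n_E & D-\eps_0PD\\[2pt]
  k=1,2 & \eps_0 & E^{(k)} & n_E^{(k)}+\sigma E^{(k-1)} & \curl H^{(k-1)}\\[2pt]
  k=0,1,2 & \mu_0 & H^{(k)} & n_H^{(k)} & B^{(k)}
 \end{array}
\]
On $\partial\Omega$ we have $f\times\nu=0$ in the first two rows and $(\alpha f+g)\cdot\nu=0$ in
the third. For $k\ge1$ the definition of $|u|_2$ gives $\|E^{(k-1)}\|_{3-k}\le|u|_2$. Together with
Lemma~\ref{lem:errors} and $\|w\|\lesssim\|E\|+Z^2$, we see that
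$\|f\|+\|g\|_{3-k}\lesssim|u|_2+Z^2$ in every row. Finally, $\curl w=0$, so that $\curl f$ equals
either $-B^{(k+1)}$ or $D^{(k+1)}+\sigma E^{(k)}$. These fields are bounded in $H^{2-k}_\Gamma$ by
$C(R_{k+1}+|u|_2+Z^2)$. Thus \eqref{eq:step} is true.

2) Let $R=R_0+\dots+R_3$. From \eqref{eq:step} we get $R\lesssim\|u'''\|+|u|_2+Z^2$. For each
$\theta\in(0,1)$, the interpolation inequality on $\omega$ and $\upsilon$ and Lemma~\ref{lem:low}
yield
\[
 |u|_2\le\theta Z+C_\theta\max_{0\le k\le2}\|u^{(k)}\|\lesssim\theta Z+C_\theta(\|u'''\|+Z^2),
\]
where $C_\theta\ge1$. Hence $R\lesssim(\theta+C_\theta\delta)Z+C_\theta\|u'''\|$. On the other
hand, $Z\le R+\|w\|_3$ and $\|E-w\|_3\le R$. So Lemma~\ref{lem:w} implies
\begin{align*}
 N_{s,t}(Z)&\lesssim Z(s)+N_{s,t}(R)\\
  &\lesssim Z(s)+(\theta+C_\theta\delta)N_{s,t}(Z)+C_\theta N_{s,t}(\|u'''\|).
\end{align*}
We fix first $\theta$ and then $\delta_0$ so small that the middle term can be absorbed.
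\end{proof}

\section{Exponential decay}\label{sec:decay}

\begin{theorem}[Nutt and Schnaubelt \cite{NS}]\label{thm:main}
Let the domain and the coefficients be as in \textup{(H)}. There are constants $M\ge1$ and
$\kappa>0$, and for each $\delta>0$ there is a radius $r>0$, with the following property. If
\textup{(H)} holds and $\|(E_0,H_0)\|_{H^3_\Gamma}\le r$, then the solution of
\eqref{eq:maxwell}--\eqref{eq:ic} exists for all $t\ge0$ and satisfies
\[
 z(t)\le M\e^{-\kappa t}z(0),\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
Decreasing $\delta$ does not increase $T_*$ and thus preserves \eqref{eq:nti}. In view of
\eqref{eq:initial} we may therefore assume that $\delta\le\delta_0$. Theorems~\ref{thm:reg}
and~\ref{thm:obs} give $N_{s,t}(Z)^2\lesssim z(s)+\delta N_{s,t}(Z)^2$. After a last reduction of
$\delta_0$, we obtain a constant $C_*\ge1$ such that
\begin{equation}\label{eq:final}
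 z(t)+\int_s^tz(\tau)\dd\tau\le C_*z(s),\qquad 0\le s\le t<T_* .
\end{equation}
Using \eqref{eq:initial}, we choose $r$ such that $C_*z(0)\le\delta^2/4$. Then $Z\le\delta/2$ on
$[0,T_*)$. The continuity of $Z$ rules out $T_*<\Tmax$, and the continuation criterion from
Section~\ref{sec:setting} gives $T_*=\Tmax=\infty$.

By \eqref{eq:final} we have $z(t)\le C_*z(\tau)$ for $\tau\in[s,t]$, and hence
\[
 (t-s)\,z(t)\le C_*\int_s^tz(\tau)\dd\tau\le C_*^2\,z(s).
\]
For $T=2C_*^2$ it follows that $z(s+T)\le z(s)/2$ for all $s\ge0$. Applying \eqref{eq:final} once
more, we conclude $z(t)\le2C_*\,2^{-t/T}z(0)$.
\end{proof}

\appendix
\section{Appendix}

\subsection*{Vector potentials}
The identities below are Theorem~I.3.4 in \cite{GR}, applied on each component of $\Xi$, and
Theorem~3.17 in \cite{ABDG}. The bounds follow from the open mapping theorem.

\begin{theorem}\label{thm:potential}
We have $\cS(\Xi)=\curl H^1(\Xi)^3$ for $\Xi\in\{\Omega,\upsilon\}$, and
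$\cS_0=\curl H_{t0}(\curl)$. The potential of a field $f$ can be chosen with norm at most
$C\|f\|_{L^2}$ in $H^1(\Xi)^3$, respectively $H_{t0}(\curl)$.
\end{theorem}

\subsection*{Elliptic regularity}
We quote interior, boundary and transmission regularity for scalar equations from
Theorems~4.16, 4.18 and~4.20 of \cite{Mc}.

\begin{theorem}\label{thm:scalar}
Let $j\in\{1,2,3\}$, and let $\alpha\in C^j_\Gamma$ take values in $\C^{3\times3}$.
\begin{enumerate}
\item[a)] Let the Hermitian part of $\alpha$ be uniformly positive definite on
$\omega\cup\upsilon$. Let $p\in H^1(\Omega)$ and $f\in H^j_\Gamma$ satisfy
$\div(\alpha\nabla p-f)=0$ in $\Omega$. Assume that $p$ is locally constant on $\partial\Omega$ or
that $(\alpha\nabla p-f)\cdot\nu=0$ on $\partial\Omega$. Then $p\in H^{j+1}_\Gamma$ and
$\|\nabla p\|_j\le C_\alpha(\|\nabla p\|+\|f\|_j)$.
\item[b)] Let the Hermitian part of $\alpha$ be uniformly positive definite on a set
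$\Xi\in\{\omega,\upsilon\}$. Let $p\in H^1(\Xi)$ satisfy $\div(\alpha\nabla p)\in H^{j-1}(\Xi)$.
Assume that on each component of $\partial\Xi$ we have $p\in H^{j+1/2}$ or
$\alpha\nabla p\cdot\nu\in H^{j-1/2}$. Then $p\in H^{j+1}(\Xi)$.
\end{enumerate}
\end{theorem}

\subsection*{Div-curl estimate}

\begin{theorem}\label{thm:divcurl}
Let $j\in\{1,2,3\}$ and $\alpha\in\{\eps_0,\mu_0\}$. Let $f\in H(\curl)$ and $g\in H^j_\Gamma$
satisfy $\curl f\in H^{j-1}_\Gamma$ and $\div(\alpha f+g)=0$ in $\Omega$. If $f\times\nu=0$ on
$\partial\Omega$ or $(\alpha f+g)\cdot\nu=0$ on $\partial\Omega$, then $f\in H^j_\Gamma$ and
\[
 \|f\|_j\lesssim\|f\|+\|\curl f\|_{j-1}+\|g\|_j .
\]
\end{theorem}

\begin{proof}
For $g=0$ this is Theorem~2.2 of \cite{We}, see also Theorem~9.1 in \cite{CGS}. In general we solve
$\div(\alpha\nabla p-g)=0$ by the Lax--Milgram lemma, with the boundary condition $p=0$ in the first
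case and $(\alpha\nabla p-g)\cdot\nu=0$ in the second. Theorem~\ref{thm:scalar}\,a) gives
$\|\nabla p\|_j\lesssim\|g\|_j$, and the result for $g=0$ applies to $f+\nabla p$.
\end{proof}

\end{document}
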